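\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The oscillator transform of a non-split torus]{On the oscillator transform of a non-split torus and the discrete Fourier transform of odd length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Hadani constructed a canonical eigenbasis for the discrete Fourier transform (DFT) of odd prime length $p$. They computed the coefficients of a vector in this basis in $O(p\log p)$ operations when $p\equiv1\pmod 4$, and left open the case $p\equiv 3\pmod 4$. In that case we compute the coefficients belonging to three of the four eigenvalues in $O(p\log p)$ operations, and all the coefficients in $O(p^{3/2}\log p)$ operations. The second bound holds for every non-split torus. We also extend the basis and the algorithms to all odd lengths $N$, with cost $O(N\log N)$ whenever no prime $p\equiv3\pmod 4$ divides $N$ exactly once.
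\end{abstract}

\maketitle

\section{Introduction}

The discrete Fourier transform (DFT) of length $N$ is the unitary operator on $\HH_N=\C(\Z/N\Z)$ given by
\[
F_N[f](y)=\frac1{\sqrt N}\sum_{x\in\Z/N\Z}e^{\frac{2\pi i}{N}xy}f(x).
\]
Since $F_N^4=Id$, its eigenspaces are large, and some further structure is needed to single out an eigenbasis. One may use a commuting difference operator, as Gr\"unbaum did \cite{G}, or multiplicative characters, as Morton did \cite{M}.

Gurevich and Hadani \cite{GH} used the symmetries of the DFT itself. For an odd prime $p$, the operator $F_p$ is proportional to the image of an element $\w\in SL_2(\F_p)$ under the Weil representation. The centralizer $T_\w$ of $\w$ is a maximal torus, and its character vectors form a canonical eigenbasis $\Phi_p$. The passage from the standard basis to $\Phi_p$ is their \emph{discrete oscillator transform} $\Theta_p$.

When $p\equiv1\pmod4$ the torus is split, and they compute $\Theta_p$ in $O(p\log p)$ operations. When $p\equiv3\pmod4$ it is non-split, and they ask for a fast algorithm \cite[Problem 4.5]{GH}. Later work gave explicit descriptions of the non-split tori \cite{FGWWZ} and studied character vectors modulo prime powers \cite{K,O}. We know of no earlier bound for the non-split transform below the direct $O(p^2)$.

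\subsection{Main results of this paper}

The first result extends both the basis and the algorithm of \cite{GH}. We write $p\,\|\,N$ if $p\mid N$ and $p^2\nmid N$.

\begin{theorem}\label{main}
For every odd $N$, the operator $F_N$ has a canonical orthonormal eigenbasis $\Phi_N$, which is the basis of \cite{GH} when $N$ is prime. The transform $\Theta_N:f\mapsto(\ip f\phi)_{\phi\in\Phi_N}$ and its inverse can be computed in
\[
O\Big(N\log N+N\sum_{p\,\|\,N,\ p\equiv3\ (4)}\sqrt p\,\log p\Big)
\]
operations. This is $O(N^{3/2}\log N)$ for every odd $N$, and $O(N\log N)$ when the sum is empty.
\end{theorem}

For three quarters of the coefficients in the non-split case, the cost is the same as in the split case.

\begin{theorem}\label{three}
Let $p\equiv3\pmod4$ be prime. The $\frac34(p+1)$ coefficients $\ip f\phi$, where $\phi\in\Phi_p$ has $F_p$-eigenvalue $1$, $-1$ or $i$, can be computed together in $O(p\log p)$ operations.
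\end{theorem}

We do not reach $O(p\log p)$ for the eigenvalue $-i$. Thus the problem of \cite{GH} is answered here with a power saving for every non-split torus (Theorem \ref{nonsplit}), but its near-linear form is settled only in part.

\subsection{The three algorithms}

The Fourier coefficients of $g\mapsto\ip f{\rho(g)v}$ on a torus give the oscillator coefficients of $f$, provided that the test vector $v$ has non-zero components along the relevant character vectors. For the eigenvalues $\pm1$ we take $v=\delta_0$. Its orbit consists of chirps, and one DFT pairs $f$ with all of them.

For the eigenvalue $i$ we take the Legendre symbol as test vector and work in $PGL_2(\F_p)$. We first expand $f$ along the orbit of $v$ under a suitable \emph{split} torus. The Gram matrix between this orbit and the orbit under the non-split torus is a multiplicative convolution, apart from $O(p)$ entries. This is the main new observation of the paper.

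For the remaining coefficients we use about $\sqrt p$ test vectors, and move each through about $\sqrt p$ elements of the torus. Reduction modulo $p$ shows that the resulting vectors form a basis. It also supplies the non-vanishing needed by the other two algorithms.

\subsection{Remarks}

\subsubsection{Model of computation}

Arithmetic is exact, and numerical stability is not studied. An operation is an addition, a subtraction, or a multiplication by a complex constant that does not depend on the input. Like the roots of unity in an FFT, these constants are tabulated in advance. Apart from FFT constants, the table has $O(p)$ entries in Theorem \ref{three} and $O(p^{3/2})$ entries for the full transform $\Theta_p$. Theorem \ref{nonsplit}(c) gives a subquadratic bound that needs no table.

We use two standard facts. A DFT or a cyclic convolution of any length $n$ costs $O(n\log n)$ \cite{B}. An invertible matrix and its transpose have the same cost \cite[Ch.~13]{BCS}, so the same is true of a unitary matrix and its inverse. Theorem \ref{three} uses a bounded number of DFTs, so a faster DFT, such as the one announced in \cite{OAI}, improves it accordingly.

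\subsubsection{Earlier ideas used here}

The reduction of the Weil representation modulo $p$ is classical; see \cite{W}. Its use in proving that toric periods do not vanish comes from Vatsal \cite{V} and Anandavardhanan--Jana \cite{AJ}, and Lemma \ref{nonvan} adapts their method.

Theorem \ref{indep} is in the spirit of Chebotarev's theorem on roots of unity, as proved in \cite{F}. Closely related support inequalities are the subject of \cite{GKK,FW,L}. We use it as a tool and claim no priority for it.

Lemma \ref{krylov} is a form of the block Krylov method; compare \cite{EGGSV}. Theorem \ref{nonsplit}(c) uses the baby-step giant-step method of \cite{BK}. For prime powers, the decomposition under a torus and the separation of old and new vectors go back to \cite{KR,K,O}; our contribution there is the algorithm.

\subsection{Structure of the paper}

Section \ref{weil} recalls the Weil representation, and Section \ref{tori} studies its reduction modulo $p$. Section \ref{osc} treats the oscillator transform of an arbitrary non-split torus. Section \ref{diag} specializes to the DFT and proves Theorems \ref{main} and \ref{three}. The proofs of the auxiliary statements are collected in Appendix \ref{proofs}.

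\section{The Weil representation}\label{weil}

\subsection{The Heisenberg operators}

Let $N$ be odd and let $\psi$ be a faithful character of $\Z/N\Z$. Equip $V=(\Z/N\Z)^2$ with the form $\omega((a,b),(a',b'))=ab'-ba'$. Inner products on $\HH=\HH_N$ are linear in the first variable. The operators
\[
\pi(a,b)[f](x)=\psi\big(bx+\tfrac12ab\big)f(x+a)
\]
form a basis of $\operatorname{End}(\HH)$, and $\pi(u)\pi(v)=\psi(\frac12\omega(u,v))\pi(u+v)$.

\subsection{The Weil operators}

The Weil representation is a unitary representation $\rho$ of $SL_2(\Z/N\Z)$ on $\HH$ satisfying
\begin{equation}\label{egorov}
\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv);
\end{equation}
see \cite{GH,K}. This identity determines each $\rho(g)$ up to a scalar. Up to scalars, the matrices
\[
\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\qquad
u_b=\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad
\w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
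\]
act respectively by $f(x)\mapsto f(a^{-1}x)$, by multiplication by $\psi(-\frac b2x^2)$, and by the Fourier transform $F$ with kernel $N^{-1/2}\psi(xy)$. If $N$ is a prime power, every $g$ is a product of at most five such matrices. Hence $\rho(g)$ costs $O(N\log N)$.

\subsection{Even and odd functions}

From here to the end of Section \ref{eigi}, $N=p\geq5$ is prime and $\sigma$ is the Legendre symbol. The scalars above are then $\sigma(a)$, $1$ and a fourth root of unity. The spaces $\HH^+$ and $\HH^-$ of even and odd functions are subrepresentations, of dimensions $\frac{p+1}2$ and $\frac{p-1}2$. The element $-I$ acts on $\HH^\pm$ by $\pm\sigma(-1)$.

The space $\HH^\pm$ has the basis $e_y^\pm=\delta_y\pm\delta_{-y}$, where $0\le y\le\frac{p-1}2$, and $y\neq0$ in the odd case. These are eigenvectors of the group $U=\{u_b\}$. We write $\ell_0\subset\F_p^2$ for the line fixed by $U$.

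\section{Tori and reduction modulo $p$}\label{tori}

\subsection{Decomposition under a maximal torus}

A maximal torus $T\subset SL_2(\F_p)$ is cyclic, of order $p-1$ if it is split and of order $p+1$ otherwise. Let $\sigma_T$ be its quadratic character. For a character $\chi$ of $T$, let $\HH_\chi$ be the image of the projector $P_\chi=\frac1{\#T}\sum_{g\in T}\overline{\chi(g)}\rho(g)$.

\begin{theorem}[{\cite[Theorem 3.2]{GH}}]\label{mult}
If $\chi\neq\sigma_T$ then $\dim\HH_\chi=1$. The dimension of $\HH_{\sigma_T}$ is $2$ if $T$ is split and $0$ otherwise.
\end{theorem}

For a non-split torus, choose unit vectors $\phi_\chi\in\HH_\chi$, $\chi\ne\sigma_T$. Each is even or odd. The oscillator transform of $T$ is $\Theta_T[f](\chi)=\ip f{\phi_\chi}$.

\subsection{Reduction modulo $p$}\label{redsec}

The matrices $\rho(g)$ have entries in $\mathbb K=\mathbb Q(\zeta)$, where $\zeta$ is a primitive $p(p^2-1)$-th root of unity. Choose an isomorphism from the complex $(p^2-1)$-th roots of unity onto $\F_{p^2}^\times$. It extends to a ring homomorphism $\Z[\zeta]\to\F_{p^2}$ that sends the $p$-th roots of unity to $1$. Localizing at the kernel gives a discrete valuation ring $\mathcal O$, with maximal ideal $\mathfrak p$ and residue field $\F_{p^2}$.

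Let $\Lambda^\pm$ be an $SL_2(\F_p)$-stable $\mathcal O$-lattice in the $\mathbb K$-valued functions of $\HH^\pm$. Write $\Sym^r$ for the $r$-th symmetric power of the standard module $\F_{p^2}^2$.

\begin{proposition}\label{red}
For every such choice, $\Lambda^\pm/\mathfrak p\Lambda^\pm\cong\Sym^{n-1}$, where $n=\dim\HH^\pm$.
\end{proposition}

\begin{theorem}\label{indep}
Let $g_1,\dots,g_r\in SL_2(\F_p)$ be such that the lines $g_k\ell_0$ are distinct. Let $Y_1,\dots,Y_r$ be sets of indices with $\sum_k\#Y_k=\dim\HH^\pm$. Then the vectors $\rho(g_k)e_y^\pm$, where $1\le k\le r$ and $y\in Y_k$, form a basis of $\HH^\pm$.
\end{theorem}

\begin{corollary}\label{nozero}
If $T$ is non-split, then $\phi_\chi(y)\neq0$ for all $\chi\neq\sigma_T$ and all $y\neq0$. If $\phi_\chi$ is even, then also $\phi_\chi(0)\neq0$.
\end{corollary}

These three statements are proved in Appendix \ref{proofs}.

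\section{The oscillator transform of a non-split torus}\label{osc}

Fix a non-split torus $T$, a generator $t\in T$, and put $R=\rho(t)$. Let $\omega_2$ be the exponent of the product of an $n\times n^2$ matrix by an $n^2\times n$ matrix.

\begin{theorem}\label{nonsplit}
\begin{enumerate}
\item[(a)] The coefficients $\ip f{\phi_\chi}$ with $\phi_\chi$ even can be computed in $O(p\log p)$ operations.
\item[(b)] The transform $\Theta_T$ and its inverse can be computed in $O(p^{3/2}\log p)$ operations.
\item[(c)] Normalize by $\phi_\chi(1)>0$, and let $\eta>0$. Starting only from $f$, $t$ and roots of unity, one can compute $\Theta_T[f]$ with $O(p^{\omega_2/2+\eta})$ field operations and $O(p)$ square roots.
\end{enumerate}
\end{theorem}

The bound $\omega_2<3.252$ of \cite{LU} makes the cost in (c) $O(p^{1.63})$. The recent bound $\omega_2\le25/8$ of \cite{U} makes it $O(p^{25/16+\eta})$.

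Parts (a) and (c) start from the integral form of the transform \cite{GH}. Since $P_\chi\delta_y=\overline{\phi_\chi(y)}\phi_\chi$, it reads
\begin{equation}\label{integral}
\phi_\chi(y)\ip f{\phi_\chi}=\frac1{p+1}\sum_{g\in T}\chi(g)\ip f{\rho(g)\delta_y}.
\end{equation}

\subsection{The even part}

By the Bruhat decomposition, each $\rho(g)\delta_0$ is a constant multiple of $\delta_0$ or of a chirp $\psi(-\frac b2x^2)$. The inner product of $f$ with this chirp is
\[
\sum_{z\in\F_p}\psi\big(\tfrac b2z\big)\sum_{x^2=z}f(x).
\]
One DFT of length $p$ gives these numbers for all $b$. One DFT of length $p+1$ then gives the right side of \eqref{integral}, with $y=0$, for all $\chi$. By Corollary \ref{nozero} we may divide by $\phi_\chi(0)$ when $\phi_\chi$ is even. This proves (a).

\subsection{The odd part}

Put $n=\frac{p-1}2$ and $m=\lceil\sqrt n\,\rceil$. Choose integers $1\le K_1,\dots,K_m\le m$ with sum $n$, and set
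\[
b_{j,k}=R^ke_j^-\qquad(1\le j\le m,\ 0\le k<K_j).
\]
The group $T/\{\pm I\}$ has order $n+1$ and acts freely on lines. Hence the lines $t^k\ell_0$, $0\le k<m$, are distinct, and the $b_{j,k}$ form a basis of $\HH^-$ by Theorem \ref{indep}. Define constants $a^l_{j,k}$ by
\[
R^{K_l}e_l^-=\sum_{j,k}a^l_{j,k}b_{j,k}\qquad(1\le l\le m).
\]
For odd $\phi_\chi$, let $y_l(\chi)$ be the coefficient of $b_{l,K_l-1}$ in $\phi_\chi$. There are $2mn$ constants in all, and Gaussian elimination finds them once and for all.

\begin{lemma}\label{krylov}
For $f\in\HH$ and $1\le l\le m$, put
\[
N_l(z)=\sum_{r=0}^{m-1}z^{r+1}\sum_{j=1}^m\ \sum_{k=r}^{K_j-1}\overline{a^l_{j,k-r}}\,\ip f{b_{j,k}}.
\]
Then $\ip f{\phi_\chi}=\sum_{l=1}^m\overline{y_l(\chi)}\,N_l(\chi(t))$ for every odd $\phi_\chi$.
\end{lemma}

The proof is in Appendix \ref{proofs}. The lemma gives the following algorithm.
\begin{enumerate}
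\item Compute $R^{-k}f$ for $k<m$, and read off $\ip f{b_{j,k}}=\ip{R^{-k}f}{e_j^-}$. This costs $O(mp\log p)$.
\item Compute the coefficients of $N_1,\dots,N_m$. This takes $m^2$ convolutions of length $O(m)$, and costs $O(m^3\log m)$.
\item Evaluate each $N_l$ at all $(p+1)$-th roots of unity, and form the sums in the lemma. This costs $O(mp\log p)$.
\end{enumerate}
The total is $O(p^{3/2}\log p)$. Together with (a), and since $\Theta_T$ is unitary, this proves (b).

\subsection{Computing without a table}

Put $B=\lceil\sqrt{p+1}\,\rceil$. For $0\le a,b<B$ we have
\[
\ip f{R^{a+Bb}\delta_1}=\ip{R^{-a}f}{\rho(t^B)^b\delta_1}.
\]
The $2B$ vectors on the right cost $O(p^{3/2}\log p)$. All their inner products are the entries of one product of a $B\times p$ matrix by a $p\times B$ matrix. So \eqref{integral}, with $y=1$, gives all the numbers $\phi_\chi(1)\ip f{\phi_\chi}$ within the stated cost; note that $\omega_2\geq3$. The same computation for $f=\delta_1$ gives $\phi_\chi(1)^2$, which is positive by Corollary \ref{nozero}. Taking square roots and dividing proves (c).

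\section{Diagonalization of the discrete Fourier transform}\label{diag}

\subsection{The eigenvalue $i$}\label{eigi}

Let $p\equiv3\pmod4$, let $\psi(x)=e^{2\pi ix/p}$, and let $T=T_\w$. The eigenvectors of $F$ with eigenvalue $\pm1$ are even, so Theorem \ref{nonsplit}(a) covers them. They number $\frac{p+1}2$. The eigenvalue $i$ has multiplicity $\frac{p+1}4$ \cite[Section 5.3]{GH}, and it remains to treat it.

Since $\sigma(-1)=-1$, the element $-I$ acts trivially on $\HH^-$. Hence $\HH^-$ is a representation of $G_0=PSL_2(\F_p)$, which has index two in $G=PGL_2(\F_p)$. Put $\tau=\operatorname{diag}(1,-1)\notin G_0$, and
\[
\Pi=\operatorname{Ind}_{G_0}^G\HH^-=\HH^-\oplus\Pi(\tau)\HH^-.
\]
Each operator $\Pi(g)$ costs $O(p\log p)$. We use three tori of $G$: the diagonal torus $D$, and
\[
S=\left\{\begin{pmatrix}a&b\\b&a\end{pmatrix}\right\},\qquad
C=\left\{\begin{pmatrix}a'&b'\\-b'&a'\end{pmatrix}\right\}.
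\]
The torus $S$ equals $g_0Dg_0^{-1}$, where $g_0=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The torus $C$ is cyclic of order $p+1$, and $C\cap G_0$ is the image of $T_\w$. The involutions of $S$ and $C$ are $\w_S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\w_C=\w=\tau\w_S$. Both normalize $D$, and neither $\w_S$ nor $C$ lies in $G_0$.

The $D$-orbit of $e_1^-$ is an orthogonal basis of $\Pi$. Thus every character of $D$, and hence every character of $S$, occurs in $\Pi$ exactly once. The restriction of $\Pi$ to $C$ is induced from $C\cap G_0$, so by Theorem \ref{mult} every character of $C$ occurs at most once. For a character $\mu$ of $S$ or $C$, let $P_\mu$ be the corresponding projector on $\Pi$.

The Legendre symbol $\sigma\in\HH^-$ is fixed by $D\cap G_0$. Hence
\[
v=\sigma+\Pi(\tau)\sigma
\]
spans the $D$-fixed line, and there is a sign $\varepsilon$ with $\Pi(\w_S)v=\Pi(\w_C)v=\varepsilon v$. In particular $\rho(\w)\sigma=\varepsilon\sigma$. Gauss's evaluation of the quadratic Gauss sum gives $F\sigma=i\sigma$. Since $F$ is proportional to $\rho(\w)$, the vectors $\phi_\chi$ with $F\phi_\chi=i\phi_\chi$ are exactly those with $\chi(\w)=\varepsilon$.

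\begin{lemma}\label{nonvan}
Let $E$ be $S$ or $C$. If $\mu$ is a character of $E$ of order at least $5$ and $\mu(\w_E)=\varepsilon$, then $P_\mu v\neq0$.
\end{lemma}

\begin{lemma}\label{conv}
Given $h:S\to\C$, the numbers $\sum_{s\in S}h(s)\ip{\Pi(s)v}{\Pi(c)v}$, for all $c\in C$, can be computed in $O(p\log p)$ operations.
\end{lemma}

Both lemmas are proved in Appendix \ref{proofs}. Call a character of $S$ or $C$ \emph{exceptional} if its order is at most $4$. Each of these cyclic groups has at most six exceptional characters.

Given an input, let $f$ be its odd part, and put $f_+=f+\varepsilon\Pi(\w_S)f$. Then $\Pi(\w_S)f_+=\varepsilon f_+$. Since $\Pi(\w_S)\HH^-$ is orthogonal to $\HH^-$, we have $\ip{f_+}{\phi_\chi}=\ip f{\phi_\chi}$ for odd $\phi_\chi$. The algorithm has three steps.

\emph{Step 1: expansion along $S$.} Put $e'=\Pi(g_0)e_1^-$. The entries of $\Pi(g_0^{-1})f_+$ give the coordinates of $f_+$ in the basis $\{\Pi(s)e'\}_{s\in S}$. A DFT on $S$ then gives the expansion
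\[
f_+=\sum_{\mu(\w_S)=\varepsilon}\gamma_\mu P_\mu e'.
\]
For each non-exceptional $\mu$ in this sum, Lemma \ref{nonvan} shows that $P_\mu e'$ is a constant multiple of $P_\mu v$. Multiplying by these constants and applying another DFT on $S$, we obtain $h:S\to\C$ such that
\[
f_+=f'+\sum_{\mu\ \mathrm{exceptional}}\gamma_\mu P_\mu e',\qquad f'=\sum_{s\in S}h(s)\Pi(s)v.
\]

\emph{Step 2: passage from $S$ to $C$.} Lemma \ref{conv} gives $\ip{f'}{\Pi(c)v}$ for all $c\in C$. A DFT on $C$ then gives $\ip{f'}{P_\nu v}$ for all characters $\nu$ of $C$.

\emph{Step 3: return to $T_\w$.} Suppose that $F\phi_\chi=i\phi_\chi$. Regard $\chi$ as a character of $C\cap G_0$, and let $\nu,\nu'$ be its two extensions to $C$. Then $\phi_\chi=P_\nu\phi_\chi+P_{\nu'}\phi_\chi$, and $\nu(\w)=\nu'(\w)=\varepsilon$.

If neither extension is exceptional, Lemma \ref{nonvan} and multiplicity one show that $\phi_\chi$ is a fixed linear combination of $P_\nu v$ and $P_{\nu'}v$. So Step 2 gives $\ip{f'}{\phi_\chi}$ in $O(1)$ further operations. We add the at most six terms $\gamma_\mu\ip{P_\mu e'}{\phi_\chi}$ with $\mu$ exceptional, whose second factors are constants. For the at most six remaining $\chi$, we compute $\ip f{\phi_\chi}$ directly, in $O(p)$ operations.

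Each step costs $O(p\log p)$. This proves Theorem \ref{three}.

\subsection{Prime power lengths}

Let $q=p^k$, where $p$ is now any odd prime, and let $\psi$ be any faithful character of $\Z/q\Z$. The centralizer of $\w$ in $SL_2(\Z/q\Z)$ is the cyclic group
\[
T=\{aI+b\w:a^2+b^2=1\}.
\]
We define an orthonormal basis $\Phi_q$, up to order and unit scalars, by induction on $k$. For $k=0$ there is nothing to choose.

For $k=1$ we take the eigenlines of $T$. When $p\equiv1\pmod4$, we split the plane $\HH_{\sigma_T}$ into the eigenlines of the normalizer of $T$. This removes the ambiguity noted in \cite{GH}.

For $k\ge2$, let $\HH^{old}$ be the space of vectors fixed by $\pi(p^{k-1}V)$, and let $\HH^{new}$ be its orthogonal complement. Define an isometry $\iota$ of $\HH_{q/p^2}$ onto $\HH^{old}$ by $\iota f(px)=p^{-1/2}f(x)$, with $\iota f=0$ on the units. It carries the operator $\pi(v)$ for the character $x\mapsto\psi(p^2x)$ of $\Z/p^{k-2}\Z$ to $\pi(pv)$. By \eqref{egorov}, it intertwines the Weil operators up to scalars.

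We let $\Phi_q$ consist of $\iota(\Phi_{q/p^2})$ and the following vectors of $\HH^{new}$.
\begin{itemize}
\item If $p\equiv3\pmod4$, take the eigenvectors of $T$.
\item If $p\equiv1\pmod4$, then $V=L_1\oplus L_2$ is the sum of the two eigenmodules of $\w$. Let $Q_j$ be the orthogonal projector onto the vectors fixed by $\pi(p^{k-1}L_j)$. Take the joint eigenvectors of $T$, $Q_1$ and $Q_2$.
\end{itemize}

\begin{proposition}\label{pp}
All the joint eigenspaces used in this definition are lines, and $\Phi_q$ is an orthonormal eigenbasis of $F$. If $k\geq2$ or $p\equiv1\pmod4$, the transform to $\Phi_q$ costs $O(q\log q)$, with an absolute implied constant.
\end{proposition}

The proof is in Appendix \ref{proofs}.

\subsection{Arbitrary odd lengths}

Factor $N$ into coprime prime powers $q$. The Chinese remainder theorem identifies $\HH_N$ with $\bigotimes_q\HH_q$. It also identifies $F_N$ with the tensor product of the Fourier transforms attached to the components of the character $e^{2\pi ix/N}$. Define $\Phi_N=\bigotimes_q\Phi_q$.

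To compute $\Theta_N$, apply the transform of length $q$ along each tensor factor, $N/q$ times. By Proposition \ref{pp} and Theorem \ref{nonsplit}(b), the factor $q$ contributes $O(N\log q)$, unless $q$ is a prime $p\equiv3\pmod4$, when it contributes $O(N\sqrt p\log p)$. Summing over $q$ proves Theorem \ref{main}.

One case stands between this bound and $O(N\log N)$ for all odd $N$.

\begin{problem}
For $p\equiv3\pmod4$, can the $\frac{p-3}4$ oscillator coefficients with eigenvalue $-i$ be computed in $O(p\log p)$ operations?
\end{problem}

\appendix

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{red}}

Since $n-1<p$, the module $\Sym^{n-1}$ is absolutely irreducible. A Brauer character determines the composition factors \cite[Section 18]{S}, and every $p$-regular element lies in a maximal torus. So it suffices to compare the characters that occur on each maximal torus $T$.

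The element $-I$ acts on $\HH^\pm$ by $(-1)^{n-1}$. Hence $\HH^\pm$ is the sum of the spaces $\HH_\chi$ with $\chi(-I)=(-1)^{n-1}$.

Let $\lambda$ be one of the two characters of $T$ on the standard module; it is faithful. The characters on $\Sym^{n-1}$ are the $\lambda^r$ with $|r|\le n-1$ and $r\equiv n-1\pmod2$. These exponents meet each residue class of that parity modulo $\#T$ exactly once, with two exceptions:
\begin{itemize}
\item if $n=\frac{p+1}2$ and $\#T=p-1$, the class $\frac{p-1}2$ occurs twice;
\item if $n=\frac{p-1}2$ and $\#T=p+1$, the class $\frac{p+1}2$ does not occur.
\end{itemize}
In both cases the exceptional class corresponds to $\sigma_T$. In the other two cases $\sigma_T$ has the opposite parity. This agrees with Theorem \ref{mult}. \qed

\subsection{Proof of Theorem \ref{indep}}

Put $n=\dim\HH^\pm$, $d_k=\#Y_k$ and $U_k=g_kUg_k^{-1}$. Let $x_k$ span $g_k\ell_0$. Since $n-1<p$, a generator of $U_k$ acts on $\Sym^{n-1}$ as a single Jordan block. Therefore there is exactly one $U_k$-stable subspace of each dimension $d$, namely the space of forms divisible by $x_k^{n-d}$.

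Let $W_k$ be the $\mathbb K$-span of the vectors $\rho(g_k)e_y^\pm$, $y\in Y_k$. It is $U_k$-stable and has dimension $d_k$. The module $W_k\cap\Lambda^\pm$ is a direct summand of $\Lambda^\pm$. So its image $\overline W_k$ in $\Sym^{n-1}$ is $U_k$-stable of dimension $d_k$.

The irreducible module $\Sym^{n-1}$ has the same Brauer character as its dual, so it carries a non-degenerate invariant bilinear form. The annihilator of $\overline W_k$ is $U_k$-stable of dimension $n-d_k$. It therefore consists of the forms divisible by $x_k^{d_k}$.

A form annihilating every $\overline W_k$ is divisible by $\prod_kx_k^{d_k}$, because the $x_k$ are pairwise non-proportional. This product has degree $n$, so the form is zero. Thus the $\overline W_k$ span $\Sym^{n-1}$. By Nakayama's lemma, the modules $W_k\cap\Lambda^\pm$ span $\Lambda^\pm$. Our $n$ vectors therefore span $\HH^\pm$, and so form a basis. \qed

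\subsection{Proof of Corollary \ref{nozero}}

If $\phi_\chi\in\HH^\pm$ is orthogonal to $e_y^\pm$, then it is orthogonal to $\rho(g)e_y^\pm$ for all $g\in T$. The $T$-orbit of $\ell_0$ has $\frac{p+1}2\ge\dim\HH^\pm$ elements. By Theorem \ref{indep} these vectors span $\HH^\pm$, which is a contradiction. Finally, $\ip{\phi_\chi}{e_y^\pm}=2\phi_\chi(y)$. \qed

\subsection{Proof of Lemma \ref{krylov}}

Write $\phi_\chi=\sum x_{j,k}b_{j,k}$ and $\lambda=\chi(t)$, and put $x_{j,-1}=0$. Comparing coefficients in $R\phi_\chi=\lambda\phi_\chi$ gives
\[
\lambda x_{j,k}=x_{j,k-1}+\sum_ly_l(\chi)\,a^l_{j,k}.
\]
By induction on $k$,
\[
x_{j,k}=\sum_ly_l(\chi)\sum_{r=0}^k\lambda^{-r-1}a^l_{j,k-r}.
\]
Substitute this in $\ip f{\phi_\chi}=\sum_{j,k}\overline{x_{j,k}}\ip f{b_{j,k}}$, and use $\overline\lambda=\lambda^{-1}$. \qed

\subsection{Proof of Lemma \ref{nonvan}}

Put $j=\frac{p-3}4$. Let $d\ge5$ be the order of $\mu$, and put $r=\#E/d$. Then $r<\frac{p+1}4$, so $r\le j$.

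Let $X,Y$ be an eigenbasis of $E$ over $\F_{p^2}$, and let $\lambda:E\to\F_{p^2}^\times$ be the ratio of the eigenvalues on $X$ and $Y$. This character is faithful, so $\lambda^r$ has order $d$. We may therefore choose the isomorphism in Section \ref{redsec} so that $\mu$ reduces to $\lambda^r$. Evaluating at $\w_E$ gives $\varepsilon=(-1)^r$.

Let $M=\Sym^{2j}\otimes\det^{-j}$, a representation of $G$. By Proposition \ref{red}, the $G$-stable lattice $\Lambda=\Lambda^-\oplus\Pi(\tau)\Lambda^-$ has reduction
\[
\operatorname{Ind}_{G_0}^G(M|_{G_0})=M\oplus\big(M\otimes{\det}^{(p-1)/2}\big).
\]
The weights of $D$, taken modulo $p-1$, are $-j,\dots,j$ on the first summand. On the second they are the same numbers shifted by $\frac{p-1}2=2j+1$. So the only $D$-fixed line is spanned by $(xy)^j\in M$, where $x,y$ is the standard basis.

Rescale $v$ so that it lies in $\Lambda\setminus\mathfrak p\Lambda$. It then reduces to a non-zero multiple of $(xy)^j$. Applying $\w$ gives $\varepsilon=(-1)^j$, and hence $r\equiv j\pmod2$.

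The involution $\w_E$ interchanges the lines of $x$ and $y$, and has opposite eigenvalues on $X$ and $Y$. After rescaling $X$ and $Y$, we thus have $x=X+Y$, and $y$ is proportional to $X-Y$. So $(xy)^j$ is proportional to $(X^2-Y^2)^j$.

The monomials $X^{j+l}Y^{j-l}\in M$, $|l|\le j$, transform under $E$ by the distinct characters $\lambda^l$. The coefficient of $X^{j+r}Y^{j-r}$ in $(X^2-Y^2)^j$ is
\[
\pm\binom{j}{(j+r)/2},
\]
which is non-zero modulo $p$ because $j<p$. Since $p\nmid\#E$, the projector $P_\mu$ preserves $\Lambda$ and reduces to the projector for $\lambda^r$. Hence $P_\mu v$ has non-zero reduction. \qed

\subsection{Proof of Lemma \ref{conv}}

The function $\Omega(g)=\ip{\Pi(g)v}v$ is invariant under $D$ on both sides, and $\ip{\Pi(s)v}{\Pi(c)v}=\Omega(c^{-1}s)$. Put
\[
z(g)=\frac{g_{11}g_{22}+g_{12}g_{21}}{g_{11}g_{22}-g_{12}g_{21}}\in\F_p.
\]
All four entries of $g$ are non-zero exactly when $z(g)\ne\pm1$. In that case, scaling rows and columns makes three entries equal to $1$, and the fourth is determined by $z(g)$. So there is a function $\kappa:\F_p\to\C$ with $\Omega(g)=\kappa(z(g))$ whenever $z(g)\neq\pm1$. Set $\kappa(\pm1)=0$.

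For $s=\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ and $c=\left(\begin{smallmatrix}a'&b'\\-b'&a'\end{smallmatrix}\right)$, we have in $G$
\[
c^{-1}s=\begin{pmatrix}a'a-b'b&a'b-b'a\\a'b+b'a&a'a+b'b\end{pmatrix}.
\]
Therefore
\[
z(c^{-1}s)=\alpha(s)\beta(c),\qquad
\alpha(s)=\frac{a^2+b^2}{a^2-b^2},\qquad
\beta(c)=\frac{a'^2-b'^2}{a'^2+b'^2}.
\]
Each of $\alpha$ and $\beta$ takes any given value at most twice, and $\alpha$ never vanishes. Put $H(u)=\sum_{\alpha(s)=u}h(s)$. Then
\[
\sum_{s\in S}h(s)\Omega(c^{-1}s)=\sum_{u\in\F_p^\times}H(u)\kappa(u\beta(c))+\sum_{\alpha(s)\beta(c)=\pm1}h(s)\Omega(c^{-1}s).
\]
For all $c$ with $\beta(c)\ne0$, the first sum on the right is obtained from one cyclic convolution on $\F_p^\times$. For the at most two other $c$, we compute it directly. The second sum has at most four terms for each $c$. The total cost is $O(p\log p)$. \qed

\subsection{Proof of Proposition \ref{pp}}

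Every vector in the definition is an eigenvector of $\rho(\w)$, and hence of $F$. We must prove that the eigenspaces are lines, and bound the cost.

\subsubsection*{The case $p\equiv1\pmod4$}

Conjugating by one Weil operator, we may assume that $T$ is diagonal. In the next two paragraphs, $\mu$ runs over the characters of $(\Z/q\Z)^\times$, extended by zero. They are eigenvectors of $T$ with distinct characters.

Suppose that $k=1$. The plane $\HH_{\sigma_T}$ is spanned by $\delta_0$ and $F\delta_0$, and $F$ interchanges these two vectors. So the normalizer of $T$ has exactly two eigenlines in this plane. The other basis vectors are the non-trivial $\mu$. One DFT on $\F_p^\times$ and two inner products give all the coefficients.

Suppose that $k\ge2$. We may assume that $Q_1$ is multiplication by the indicator function of $p\Z/q\Z$, and that $Q_2$ averages over the translations by multiples of $p^{k-1}$. These projectors commute, conjugation by $F$ interchanges them, and $\HH^{old}=\im Q_1\cap\im Q_2$. Hence
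\[
\HH^{new}=\ker Q_1\oplus F(\ker Q_1\cap\im Q_2).
\]
The first summand has the basis $\{\mu\}$. Here $Q_2\mu=\mu$ if $\mu$ is imprimitive, and $Q_2\mu=0$ otherwise. So the second summand has the basis $\{F\mu:\mu\text{ imprimitive}\}$. In each summand the characters of $T$ are distinct, so the joint eigenspaces are lines. The coefficients are obtained from DFTs of the restrictions of $f$ and $F^{-1}f$ to the cyclic group $(\Z/q\Z)^\times$.

\subsubsection*{The case $p\equiv3\pmod4$: multiplicity one}

This is known \cite{K}, and we recall the argument. By \eqref{egorov}, the commutant of $\rho(T)$ has dimension equal to the number of $T$-orbits on $V$.

Identify $V$ with the ring $(\Z/q\Z)[\w]$, so that $T$ is the group of units of norm one. A non-zero vector has the form $p^lu$, with $l<k$ and $u$ a unit determined modulo $p^{k-l}$. By Hensel's lemma, the orbits with given $l$ correspond bijectively to the norms of $u$, which run over $(\Z/p^{k-l}\Z)^\times$. So there are
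\[
1+\sum_{l<k}\#(\Z/p^{k-l}\Z)^\times=q
\]
orbits. Thus $\sum_\chi(\dim\HH_\chi)^2=q=\sum_\chi\dim\HH_\chi$, and every multiplicity is at most one.

\subsubsection*{The case $p\equiv3\pmod4$: the algorithm}

Let $k\geq2$. We use the following observation twice.

\smallskip
$(*)$ A unitary monomial matrix of size $n$ has an orthonormal eigenbasis whose transform costs $O(n\log n)$.
\smallskip

\noindent Indeed, after rescaling the basis, the matrix acts on each cycle as a scalar times a cyclic shift, and a DFT diagonalizes it.

Put $r=\lfloor k/2\rfloor$ and $r'=k-r$. The restriction of $\pi$ to $p^{r'}V$ is a representation of this abelian group. Hence $\HH=\bigoplus_{u\in V/p^rV}\HH_u$, where $\pi(p^{r'}v)$ acts on $\HH_u$ by $\psi(p^{r'}\omega(v,u))$. We have $\rho(g)\HH_u=\HH_{gu}$, and $\HH^{new}$ is the sum of the $\HH_u$ with $u\not\equiv0\pmod p$.

The vectors
\[
z_{x,\xi}=p^{-r/2}\sum_{l=0}^{p^r-1}e^{2\pi i\xi l/p^r}\delta_{x+lp^{r'}}\qquad(0\le x<p^{r'},\ 0\le\xi<p^r)
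\]
form an orthonormal basis of $\HH$. The transform to this basis costs $O(q\log q)$, and every $\pi(v)$ is monomial in it. Each $\HH_u$ is spanned by the $p^{r'-r}$ vectors with a fixed $\xi$ and a fixed class of $x$ modulo $p^r$. If $k$ is even, the $\HH_u$ are therefore lines, and $T$ permutes them.

If $k$ is odd, each $\HH_u$ has dimension $p$ and is preserved by $\pi(p^rV)$. For $u\not\equiv0\pmod p$, choose a lift $\tilde u\in V$, and let $B_u$ be the restriction of $\pi(p^r\tilde u)$ to $\HH_u$. Since $2r\ge r'$, a different lift changes $B_u$ only by a scalar. Conjugation by $\pi(p^rv)$ multiplies $B_u$ by $\psi(p^{k-1}\omega(v,\tilde u))$, which runs through all $p$-th roots of unity. So $B_u$ has $p$ distinct eigenvalues. By \eqref{egorov}, each $\rho(g)$ carries the eigenlines of $B_u$ to those of $B_{gu}$. By $(*)$, passing to these eigenlines costs $O(p\log p)$ for each $u$.

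In both cases we have reached, in $O(q\log q)$ operations, an orthonormal basis of $\HH^{new}$ in which a generator of $T$ is monomial. Apply $(*)$ to that generator. By multiplicity one, the resulting eigenbasis is the part of $\Phi_q$ in $\HH^{new}$, up to unit scalars.

\subsubsection*{The old vectors}

The adjoint of $\iota$ costs $O(q)$. If $c(k)$ denotes the cost for $q=p^k$, we have therefore shown that
\[
c(k)\le c(k-2)+O(p^k\log p^k)\qquad(k\ge2).
\]
The recursion ends at $k=0$ or $k=1$. In the second case $q\geq p^3$, and even the direct bound $c(1)=O(p^2)$ is absorbed. Summing the geometric series gives $c(k)=O(q\log q)$. \qed

\end{document}
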